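\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\bK}{\mathbf K}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
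\newcommand{\eqv}{\mathrm{equiv}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cof}{\rightarrowtail}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title[Infinite Waldhausen Additivity]{Infinite Waldhausen Additivity: Products and Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that algebraic $K$-theory commutes with arbitrary products of Waldhausen categories and of Waldhausen quasicategories. Carlsson proved this in 1995 in the presence of cylinder functors, and later versions require an exact structure or all finite homotopy colimits. No such hypothesis is needed, because group completion of $\EE_2$-monoids already commutes with arbitrary products. We combine this with the quasicategorical Additivity Theorem of Fiore--Pieper to prove Additivity for countably many factors: the $K$-theory of a tower of split exact sequences of any countable length is the product of the $K$-theories of its layers. The group completion theorem fails for $\EE_1$-monoids, and the theorem on towers fails for every uncountable length.
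\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

Waldhausen's Additivity Theorem \cite[Theorem~1.4.2]{W} computes the $K$-theory of a category glued from finitely many pieces as the product of the $K$-theories of the pieces. In this paper we determine what happens for infinitely many pieces. There is no formal reason to expect the same answer. $K$-theory is defined by geometric realization, which does not commute with infinite products: the product of the zigzags of lengths $1,2,3,\dots$ is not even connected.

Carlsson \cite{Ca} discovered that $K$-theory nevertheless commutes with infinite products of Waldhausen categories \emph{with a cylinder functor}. His theorem and its descendants are basic inputs to descent proofs of the $K$-theoretic Novikov conjecture \cite{CP,BKW} and to the study of $K$-theory of inverse limits \cite{Ef2}. They all assume an exact structure, or enough homotopy colimits to form mapping cones. As far as we know, the general case has remained open, even for the category of finite pointed sets.

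We settle the general case. For any family $(\cC_i)_{i\in I}$ of small Waldhausen categories, or of small Waldhausen quasicategories, Theorem~\ref{thm:products} says that the projections induce an equivalence of connective spectra
\begin{equation}\label{eq:products}
\bK\Big(\prod_{i\in I}\cC_i\Big)\longrightarrow\prod_{i\in I}\bK(\cC_i).
\end{equation}

The underlying result concerns group completion. For any family $(M_i)_{i\in I}$ of $\EE_2$-monoids in spaces, Theorem~\ref{thm:gp} says that
\begin{equation}\label{eq:gp}
\Big(\prod_{i\in I}M_i\Big)^{\gp}\longrightarrow\prod_{i\in I}M_i^{\gp}
\end{equation}
is an equivalence. Thus the product theorem also holds for the $K$-theory of symmetric monoidal categories, and even of braided ones.

A product is an infinite extension in which nothing is glued. To allow gluing, consider a tower $\ast=\cE_0\leftarrow\cE_1\leftarrow\cdots$ of Waldhausen quasicategories, indexed by the ordinals up to $\lambda$ and continuous at limit ordinals. Assume that each step is the retraction $j$ of a split exact sequence $\cE_\alpha\to\cE_{\alpha+1}\to\cB_\alpha$ whose counit is a cofibration of exact functors (Definitions~\ref{def:retraction} and \ref{def:tower}). Theorem~\ref{thm:countable} says that for countable $\lambda$ the ``associated graded'' functors induce an equivalence
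\begin{equation}\label{eq:tower}
\bK(\cE_\lambda)\longrightarrow\prod_{\alpha<\lambda}\bK(\cB_\alpha).
\end{equation}
For every uncountable $\lambda$ there is a counterexample, even among stable quasicategories.

Our strategy has two parts. The passage from towers to products follows Fiore--Pieper \cite{FP}. They turn a split exact sequence into a cofiber sequence of exact functors, and they prove Additivity using only coherent pushouts along cofibrations, with no stability assumption. We form their cofiber sequence at every stage of a tower and add up the results. The sum is finite at each stage, so a single application of their Additivity Theorem gives an Eilenberg swindle, which identifies $\bK(\cE_\omega)$ with $\bK(\prod\cB_n)$.

The other part, which treats products, is a descent argument that we believe to be new. The lowest relative homology group measuring the failure of \eqref{eq:gp} is a right exact functor of the family $M$. Since the diagonal $M\to M\times_{\pi_0M}M$ is surjective on path components, this group depends only on $\pi_0M$. For discrete commutative monoids it vanishes.

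{\bf Summary of Contents.} In Section~\ref{sec:gp} we prove \eqref{eq:gp}, and in Section~\ref{sec:products} we deduce \eqref{eq:products}. Section~\ref{sec:recollections} recalls Additivity and collects the properties of split exact sequences that we need. In Section~\ref{sec:towers} we prove \eqref{eq:tower} and apply it to infinite filtrations and to diagram categories. Appendix 1 contains the counterexamples. In Appendix 2 we compute the homology of infinite powers of the stable symmetric and braid groups, and show that a single framed $n$-manifold represents every $K_n$-class of every $\EE_\infty$-monoid.

{\bf Relationship to the Literature.} After Carlsson, the product theorem was proved for exact categories by Kasprowski--Winges \cite{KW1}, who shorten Grayson's binary complexes to a uniformly bounded length. The same authors treated stable $\infty$-categories \cite{KW2}. Bunke--Kasprowski--Winges \cite{BKW} treated homotopical Waldhausen categories, by way of pointed $\infty$-categories with all finite colimits. There are also versions for additive $\infty$-categories, due to C\'ordova Fedeli \cite{Co}, and for dualizable stable $\infty$-categories, due to Efimov \cite{Ef1}. Several of these results include negative $K$-groups, which we do not consider. We use none of them. We do not know of a place where \eqref{eq:products} or \eqref{eq:gp} is printed as a conjecture; they are the general statements that these theorems leave open.

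The article \cite{FP} concerns a single split exact sequence and does not consider infinite limits. For stable quasicategories and $\lambda=\omega$, the equivalence \eqref{eq:tower} is essentially contained in Efimov's work on inverse limits \cite{Ef2}, which also treats towers that are not split. Locally finite swindles are a standard device of controlled algebra \cite{CP}. In degree one, \eqref{eq:gp} reflects the bounded commutator width of stable groups, known for $GL(R)$ from Dennis--Vaserstein \cite{DV}.

\section{Proof that Group Completion Commutes with Products}\label{sec:gp}

We work in the $\infty$-category of spaces, so all products, fiber products, and colimits of spaces are homotopy invariant. We write $|X_\bullet|$ for the colimit of a simplicial object and call it the \emph{realization}. We use three standard facts.

\begin{enumerate}
\item[(M1)] Limits and realizations of $\EE_2$-monoids are computed on underlying spaces \cite[Sections~3.2.2 and 3.2.3]{HA}. If $M$ is an $\EE_2$-monoid, then $\pi_0M$ is a commutative monoid and $M\to\pi_0M$ is a map of $\EE_2$-monoids.
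\item[(M2)] The bar construction $BM=|M^{\times\bullet}|$ of an $\EE_2$-monoid is a connected $H$-space. The functor $B$ commutes with realizations, because finite products do. The \emph{group completion} is $M^\gp=\Omega BM$, and $M\to M^\gp$ is an equivalence if $\pi_0M$ is a group.
\item[(M3)] If a map of spaces $X\to Y$ is surjective on $\pi_0$, then its \v Cech nerve $[p]\mapsto X\times_Y\cdots\times_YX$, with $p+1$ factors, has realization $Y$ \cite[Corollaries~6.2.3.5 and 7.2.1.15]{HTT}.
\end{enumerate}

Fix a set $I$. Unlabelled products in this section and the next are indexed by $I$. We begin with two situations in which products cause no difficulty.

\begin{lemma}[Realization of Connected Spaces Commutes with Products]\label{lem:connected}
For each $i\in I$, let $Y_{i,\bullet}$ be a simplicial object in pointed connected spaces. Then $|\prod Y_{i,\bullet}|\to\prod|Y_{i,\bullet}|$ is an equivalence.
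\end{lemma}

\begin{proof}
The combinatorial model category of simplicial groups presents pointed connected spaces, via the classifying space functor \cite[Chapter~V]{GJ}. By rectification \cite[Proposition~1.3.4.25]{HA}, each $Y_{i,\bullet}$ is therefore represented by a bisimplicial group $G_i$. The classifying space of a simplicial group is the diagonal of its levelwise nerve, so $|Y_{i,\bullet}|$ is represented by the simplicial group $\operatorname{diag}G_i$. Simplicial groups are Kan complexes, so their strict products are homotopy products. Hence the map in question is represented by the isomorphism $\operatorname{diag}\prod G_i\to\prod\operatorname{diag}G_i$.
\end{proof}

\begin{lemma}[The Discrete Case]\label{lem:discrete}
If the $A_i$ are discrete commutative monoids, then $B\prod A_i\to\prod BA_i$ is an equivalence.
\end{lemma}

\begin{proof}
Let $A$ be a commutative monoid with Grothendieck group $G(A)$, and regard $A\to G(A)$ as a functor between categories with one object. Its comma category has object set $G(A)$, and a morphism $x\to x+[a]$ for each $a\in A$. This category is filtered. Any two objects map to a third, and parallel morphisms $a,b$ satisfy $[a]=[b]$, so that $a+c=b+c$ for some $c$. Quillen's Theorem~A \cite{Q} gives $BA\simeq BG(A)$.

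It remains to see that $G(\prod A_i)\to\prod G(A_i)$ is bijective. An element $([a_i]-[b_i])_i$ of the target is the image of $[(a_i)]-[(b_i)]$. If it is zero, choose $c_i$ with $a_i+c_i=b_i+c_i$. The element $(c_i)$ then shows that $[(a_i)]=[(b_i)]$.
\end{proof}

\begin{notation}[Families, Covers, and the Defect]
A \emph{family} is a collection $M=(M_i)_{i\in I}$ of $\EE_2$-monoids. Maps, fiber products, and $\pi_0$ of families are formed separately for each $i$. A map of families is a \emph{cover} if each of its components is surjective on $\pi_0$. The \emph{defect} of $M$ is
$$D(M):=\operatorname{cofib}\Big(C_*\big(B\textstyle\prod M_i;\ZZ\big)\longrightarrow C_*\big(\prod BM_i;\ZZ\big)\Big),$$
formed in the derived $\infty$-category of $\ZZ$. We write $D_k(M)$ for its $k$-th homology group. This is a functor of $M$, and it vanishes for $k<0$.
\end{notation}

\begin{lemma}[The Lowest Defect Group is Right Exact]\label{lem:descent}
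Suppose that $D_j$ vanishes on all families for all $j<k$. Then for every cover $M\to N$ the sequence
\begin{equation}\label{eq:exact}
D_k(M\times_NM)\xrightarrow{\ (\pr_1)_*-(\pr_2)_*\ }D_k(M)\longrightarrow D_k(N)\longrightarrow0
\end{equation}
is exact.
\end{lemma}

\begin{proof}
Let $M_\bullet$ be the \v Cech nerve of the cover. By (M1) it is a simplicial object in families, with $M_0=M$ and $M_1=M\times_NM$. The simplicial space $\prod M_{i,\bullet}$ is the \v Cech nerve of $\prod M_i\to\prod N_i$, and this map is surjective on $\pi_0$. Hence (M2) and (M3) give
$$\big|B\textstyle\prod M_{i,\bullet}\big|\simeq B\big|\prod M_{i,\bullet}\big|\simeq B\prod N_i.$$
The spaces $BM_{i,p}$ are pointed and connected. So Lemma~\ref{lem:connected}, followed by (M2) and (M3), gives
$$\big|\textstyle\prod BM_{i,\bullet}\big|\simeq\prod\big|BM_{i,\bullet}\big|\simeq\prod BN_i.$$
Both composites are induced by the augmentation $M_\bullet\to N$. Chains and cofibers commute with colimits, so the augmentation induces an equivalence $|D(M_\bullet)|\simeq D(N)$.

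The skeletal filtration yields a first quadrant spectral sequence
$$E^1_{p,q}=D_q(M_p)\Longrightarrow D_{p+q}(N).$$
Its rows $q<k$ vanish by hypothesis. Therefore $D_k(N)\cong E^2_{0,k}$, which is the assertion.
\end{proof}

\begin{theorem}[Group Completion Commutes with Products]\label{thm:gp}
For every family $(M_i)_{i\in I}$ of $\EE_2$-monoids, the maps
$$B\prod M_i\longrightarrow\prod BM_i\qquad\text{and}\qquad\Big(\prod M_i\Big)^\gp\longrightarrow\prod M_i^\gp$$
are equivalences.
\end{theorem}

\begin{proof}
We show by induction on $k\geq0$ that $D_k$ vanishes on all families. Suppose that this holds in degrees less than $k$, and let $M$ be a family. Put
$$R:=M\times_{\pi_0M}M.$$
The space $R_i$ is the disjoint union of the spaces $C\times C$, where $C$ runs over the path components of $M_i$. Each $C\times C$ is connected, so the diagonal $\delta\colon M\to R$ is a cover. By Lemma~\ref{lem:descent}, the map $\delta_*\colon D_k(M)\to D_k(R)$ is surjective. Since $\pr_1\delta\simeq\pr_2\delta$, it follows that
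$$(\pr_1)_*=(\pr_2)_*\colon D_k(R)\longrightarrow D_k(M).$$

Now apply Lemma~\ref{lem:descent} to the cover $M\to\pi_0M$. We have just shown that the first map of \eqref{eq:exact} is zero, so $D_k(M)\cong D_k(\pi_0M)$. This group vanishes by Lemma~\ref{lem:discrete}, and the induction is complete.

Thus $B\prod M_i\to\prod BM_i$ is an isomorphism on integral homology. Its source and target are connected $H$-spaces, hence simple spaces, so it is an equivalence by Whitehead's theorem. The second assertion follows by taking loops.
\end{proof}

\begin{remark}
The induction must run over all families at once. Even if one is interested only in $\coprod_nB\Sigma_n$, the \v Cech nerve of $\delta$ introduces its free loop space. The $\EE_2$-structure ensures that all the monoids that arise in this way again have commutative $\pi_0$.
\end{remark}

\begin{corollary}[Simplicial Monoids]\label{cor:simplicial}
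For each $i\in I$, let $X_{i,\bullet}$ be a simplicial $\EE_2$-monoid. Then
$$\big|\textstyle\prod X_{i,\bullet}\big|^\gp\longrightarrow\prod|X_{i,\bullet}|^\gp$$
is an equivalence. If $\pi_0|\prod X_{i,\bullet}|$ is a group, then $|\prod X_{i,\bullet}|\to\prod|X_{i,\bullet}|$ is an equivalence.
\end{corollary}

\begin{proof}
Using (M2), Theorem~\ref{thm:gp}, Lemma~\ref{lem:connected}, and (M2) in turn, we obtain equivalences
$$B\big|\textstyle\prod X_{i,\bullet}\big|\simeq\big|B\prod X_{i,\bullet}\big|\simeq\big|\prod BX_{i,\bullet}\big|\simeq\prod\big|BX_{i,\bullet}\big|\simeq\prod B|X_{i,\bullet}|$$
compatible with the projections. Taking loops gives the first claim. If $\pi_0|\prod X_{i,\bullet}|$ is a group, then so are its quotients $\pi_0|X_{i,\bullet}|$, and the group completions may be omitted by (M2).
\end{proof}

For a category or quasicategory $\cM$, we write $|\cM|$ for its classifying space and $\cM_\eqv$ for the maximal Kan subcomplex of its nerve. Recall the natural equivalence
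\begin{equation}\label{eq:rezk}
|\cM|\simeq\big|[p]\mapsto\Fun([p],\cM)_\eqv\big|.
\end{equation}

\begin{corollary}[Monoidal Categories]\label{cor:monoidal}
Let the $\cM_i$ be small $\EE_2$-monoidal quasicategories, for example braided or symmetric monoidal categories. Then $|\prod\cM_i|^\gp\to\prod|\cM_i|^\gp$ is an equivalence. If $\pi_0|\prod\cM_i|$ is a group, then $|\prod\cM_i|\to\prod|\cM_i|$ is an equivalence.
\end{corollary}

\begin{proof}
The functors $\Fun([p],-)_\eqv$ preserve all products, and in particular preserve $\EE_2$-monoids. Apply Corollary~\ref{cor:simplicial} and \eqref{eq:rezk}.
\end{proof}

\section{Products of Waldhausen Categories and Waldhausen Quasicategories}\label{sec:products}

By a \emph{Waldhausen category} we mean a small category with cofibrations and weak equivalences in the sense of \cite[Sections~1.1 and 1.2]{W}. We assume no cylinder functor, factorization, saturation axiom, or extension axiom.

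A \emph{Waldhausen quasicategory} \cite[Section~4]{FP}, or equivalently a Waldhausen $\infty$-category \cite{Ba}, is a small quasicategory with a zero object and a subcategory of cofibrations. All equivalences and all maps out of zero objects are cofibrations, and pushouts of cofibrations exist and are cofibrations. A functor between Waldhausen quasicategories is \emph{exact} if it preserves zero objects, cofibrations, and pushouts along cofibrations.

In the two settings, the $K$-theory space is
$$K(\cC)=\Omega|wS_\bullet\cC|\qquad\text{and}\qquad K(\cC)=\Omega|(S^\infty_\bullet\cC)_\eqv|$$
respectively. The objects of $S_n\cC$ and $S_n^\infty\cC$ are sequences $\ast\cof x_1\cof\cdots\cof x_n$ together with all their subquotients. The coproduct $\vee$ makes $K(\cC)$ a grouplike $\EE_\infty$-monoid. We write $\bK(\cC)$ for the associated connective spectrum and $K_k(\cC)$ for its homotopy groups. In both settings, a product carries the componentwise Waldhausen structure.

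\begin{theorem}[$K$-Theory Commutes with Products]\label{thm:products}
Let $(\cC_i)_{i\in I}$ be a family of Waldhausen categories, or a family of Waldhausen quasicategories. Then
$$\bK\Big(\prod\cC_i\Big)\longrightarrow\prod\bK(\cC_i)$$
is an equivalence of spectra.
\end{theorem}

\begin{proof}
Both spectra are connective, so it suffices to treat the $K$-theory spaces. If a quasicategory has finite coproducts, then its maximal Kan subcomplex is an $\EE_\infty$-monoid, functorially in functors that preserve finite coproducts \cite[Section~2.4.3]{HA}.

{\bf The Quasicategorical Case.} Put $X_n(\cC):=(S_n^\infty\cC)_\eqv$. The quasicategory $S_n^\infty\cC$ has finite coproducts, formed objectwise. They are preserved by the simplicial operators and by exact functors, so $X_\bullet(\cC)$ is a simplicial $\EE_\infty$-monoid, naturally in $\cC$. Zero objects, cofibrations, pushouts, and equivalences in a product are detected componentwise. Hence
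$$X_\bullet\Big(\prod\cC_i\Big)=\prod X_\bullet(\cC_i).$$
In each degree this is a product of Kan complexes, and so a homotopy product. Since $X_0(\prod\cC_i)$ is contractible, the realization of the left side is connected. Corollary~\ref{cor:simplicial} shows that $|X_\bullet(\prod\cC_i)|\to\prod|X_\bullet(\cC_i)|$ is an equivalence. Now take loops.

{\bf The Classical Case.} Let $\cC_{p,n}\subseteq\Fun([p],S_n\cC)$ be the full subcategory on the strings of weak equivalences. By the gluing axiom it is closed under finite coproducts. The simplicial operators in both variables preserve these coproducts. Thus
$$X_{p,n}(\cC):=(\cC_{p,n})_\eqv=\Fun([p],wS_n\cC)_\eqv$$
is a bisimplicial $\EE_\infty$-monoid. By \eqref{eq:rezk}, the realization of its diagonal is $|wS_\bullet\cC|$, which is connected. Again $X_{p,n}(\prod\cC_i)=\prod X_{p,n}(\cC_i)$ is a product of Kan complexes. We conclude by applying Corollary~\ref{cor:simplicial} to the diagonals.
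\end{proof}

\begin{example}[Finite and Pseudofinite Sets]
Let $\mathrm{Fin}_*$ be the Waldhausen category of finite pointed sets, with injections as cofibrations and bijections as weak equivalences. Its $K$-theory is the sphere spectrum $\mathbb S$ by the Barratt--Priddy--Quillen theorem \cite{Se2}. Therefore
$$\bK(\mathrm{Fin}_*^I)\simeq\prod_I\mathbb S.$$
For an ultrafilter $U$ on $I$, the ultraproduct of Waldhausen categories $\cC_i$ is the filtered colimit $\colim_{J\in U}\prod_{i\in J}\cC_i$. Since $K$-groups commute with filtered colimits, the $K$-groups of an ultraproduct are the ultraproducts of the $K$-groups. For the ultrapower of $\mathrm{Fin}_*$, the group $K_0$ is the ultrapower of $\ZZ$, while $K_k$ is the finite group $\pi_k\mathbb S$ for $k>0$.
\end{example}

\begin{example}[Hermitian $K$-Theory]
The Grothendieck--Witt space of an exact category with duality $\cA$ is the homotopy fiber of a map $|Q^h\cA|\to|Q\cA|$, see \cite{Sch}. The categories $Q^h\cA$ and $Q\cA$ are symmetric monoidal, and their formation commutes with products. Moreover $|Q\cA|$ is connected and $\pi_0|Q^h\cA|$ is the Witt group. Corollary~\ref{cor:monoidal} therefore shows that Grothendieck--Witt spaces commute with arbitrary products.
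\end{example}

\section{Recollections about Additivity and Split Exact Sequences}\label{sec:recollections}

From now on we work with Waldhausen quasicategories. Pushouts of functors along objectwise cofibrations exist and are computed objectwise \cite[Section~3.6]{FP}. The next definition is Waldhausen's \cite[Section~1.3]{W}.

\begin{definition}[Cofibration of Exact Functors]
Let $\varphi\colon F\to G$ be a natural transformation of functors $\cC\to\cD$, with $F$ exact. For a cofibration $u\colon x\cof y$ in $\cC$, let
$$\varphi\square u\colon Gx\cup_{Fx}Fy\longrightarrow Gy$$
be the induced map. We call $\varphi$ a \emph{cofibration of exact functors}, and write $F\cof G$, if $G$ is exact and every $\varphi\square u$ is a cofibration. Taking $x=\ast$ shows that the components of $\varphi$ are then cofibrations.
\end{definition}

\begin{lemma}[Closure Properties]\label{lem:closure}\leavevmode
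\begin{enumerate}
\item Cofibrations of exact functors are closed under composition, and under whiskering on either side by exact functors.
\item Let $F\cof G$, and let $F\to F'$ be any map to an exact functor. Then $F'\to G\cup_FF'$ is a cofibration of exact functors. In particular $G/F$ is exact.
\item If $F\cof G\cof H$, then $G/F\cof H/F$, with quotient $H/G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $(\psi\varphi)\square u$ is a pushout of $\varphi\square u$ followed by $\psi\square u$. For an exact functor $E$ we have $(E\varphi)\square u\simeq E(\varphi\square u)$ and $(\varphi E)\square u=\varphi\square Eu$.

(2) Write $\varphi'\colon F'\to G'$ for the pushout of $\varphi\colon F\cof G$. The map $\varphi'\square u$ is a pushout of $\varphi\square u$, so it is a cofibration. The map $G'u$ is a pushout of $F'u$ followed by $\varphi'\square u$, so $G'$ preserves cofibrations. It preserves zero objects and pushouts along cofibrations because colimits commute with colimits.

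(3) Apply (2) to $G\cof H$ and $G\to G/F$, and paste pushout squares.
\end{proof}

Let $\cE(\cD,\cD,\cD)$ be the Waldhausen quasicategory of cofiber sequences $a\cof c\twoheadrightarrow b$ in $\cD$. A map in it is a cofibration if $a\to a'$ and $c\cup_aa'\to c'$ are cofibrations. Let $s$, $t$, and $q$ be the exact functors that return $a$, $c$, and $b$.

\begin{theorem}[Additivity, Section 4 of \cite{FP}]\label{thm:additivity}
For every Waldhausen quasicategory $\cD$, the functors $s$ and $q$ induce an equivalence
$$\big|(S_\bullet^\infty\cE(\cD,\cD,\cD))_\eqv\big|\longrightarrow\big|(S_\bullet^\infty\cD)_\eqv\big|\times\big|(S_\bullet^\infty\cD)_\eqv\big|.$$
\end{theorem}

\begin{corollary}[Additivity for Exact Functors]\label{cor:additivity}
If $F\cof G$ is a cofibration of exact functors $\cC\to\cD$, then $K_k(G)=K_k(F)+K_k(G/F)$ for all $k$.
\end{corollary}

\begin{proof}
The exact functor $(a,b)\mapsto(a\cof a\vee b\twoheadrightarrow b)$ is a section of $(s,q)$. By Theorem~\ref{thm:additivity} it induces the inverse of $(s,q)$ on $K$-groups. Hence $K_k(t)=K_k(s\vee q)=K_k(s)+K_k(q)$. Precompose this equation with the exact functor $x\mapsto(Fx\cof Gx\twoheadrightarrow Gx/Fx)$.
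\end{proof}

\begin{definition}[Split Retraction]\label{def:retraction}
An exact functor $j\colon\cE\to\cA$ is a \emph{split retraction} if it has an exact, fully faithful left adjoint $i$ whose counit $c\colon ij\to\Id_\cE$ is a cofibration of exact functors. Its \emph{kernel} $\cB$ is the full sub quasicategory of $\cE$ on the objects that $j$ sends to zero objects. This is closed under pushouts along cofibrations, and we give it the cofibrations of $\cE$. The \emph{quotient functor} of $j$ is
$$f:=\Id_\cE/ij\colon\cE\longrightarrow\cB.$$
\end{definition}

The functor $f$ is exact by Lemma~\ref{lem:closure}, and it lands in $\cB$ because $jc$ is an equivalence. Since $ci$ is an equivalence and $ij$ vanishes on $\cB$, we have
\begin{equation}\label{eq:f}
fi\simeq\ast\qquad\text{and}\qquad f|_\cB\simeq\Id_\cB.
\end{equation}
Identity functors and the functors $\cE\to\ast$ are split retractions. A composite $j'j$ of split retractions is a split retraction by Lemma~\ref{lem:closure}(1), because its counit is $c\circ(ic'j)$.

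\begin{remark}
Let $\cA\to\cE\to\cB$ be a split exact sequence in the sense of \cite[Section~6]{FP}. Three sufficient conditions are given there for it to be equivalent to a standard one. The first two say exactly that the right adjoint $j\colon\cE\to\cA$ is a split retraction, and we do not need the third. For stable quasicategories, with all maps as cofibrations, the condition on the counit is vacuous.
\end{remark}

\section{Countable Additivity for Towers of Waldhausen Quasicategories}\label{sec:towers}

Limits of Waldhausen quasicategories along exact functors are formed in the $\infty$-category of quasicategories, and a map in the limit is a cofibration if all its projections are \cite[Section~4]{Ba}. Mapping spaces in the limit are limits of mapping spaces. If the projections of a diagram have colimits that are preserved by the transition functors, then the diagram has a colimit that is preserved by the projections.

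\begin{definition}[Split Tower]\label{def:tower}
A \emph{split tower of length $\lambda$} is an inverse system $(\cE_\alpha)_{\alpha\leq\lambda}$ of Waldhausen quasicategories and exact functors such that
\begin{enumerate}
\item $\cE_0\simeq\ast$,
\item $j_\alpha\colon\cE_{\alpha+1}\to\cE_\alpha$ is a split retraction for each $\alpha<\lambda$, and
\item $\cE_\mu$ is the limit of $(\cE_\alpha)_{\alpha<\mu}$ for each limit ordinal $\mu\leq\lambda$.
\end{enumerate}
We write $i_\alpha$, $c_\alpha$, $\cB_\alpha$, and $f_\alpha$ for the left adjoint, counit, kernel, and quotient functor of $j_\alpha$. The functor $\gr_\alpha$ is the composite $\cE_\lambda\to\cE_{\alpha+1}\xrightarrow{f_\alpha}\cB_\alpha$.
\end{definition}

We first consider a split tower of length $\omega$. Write $\cE:=\cE_\omega$, and let $p_n\colon\cE\to\cE_n$ be the projections.

\begin{lemma}[The Projections are Split Retractions]\label{lem:limit}
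Each $p_n$ is a split retraction. Its left adjoint $\iota_n$ satisfies $p_m\iota_n\simeq i_{m-1}\cdots i_n$ for $m\geq n$.
\end{lemma}

\begin{proof}
For $m\geq n$, the composite $j_{n,m}\colon\cE_m\to\cE_n$ is a split retraction with left adjoint $i_{n,m}:=i_{m-1}\cdots i_n$. The units provide equivalences $j_mi_{n,m+1}\simeq i_{n,m}$. No further coherence is needed for a cone on a sequence, so the $i_{n,m}$ define an exact functor $\iota_n\colon\cE_n\to\cE$ with $p_n\iota_n\simeq\Id$. For $a\in\cE_n$ and $x\in\cE$ we have
$$\cE(\iota_na,x)\simeq\lim_{m\geq n}\cE_m(i_{n,m}a,p_mx).$$
The transition maps are the adjunction equivalences for $i_m\dashv j_m$. So the limit is $\cE_n(a,p_nx)$, and $\iota_n$ is a fully faithful left adjoint of $p_n$.

Let $\varepsilon_n\colon\iota_np_n\to\Id_\cE$ be the counit. By the same description of mapping spaces, $p_m\varepsilon_n$ is the counit of $i_{n,m}\dashv j_{n,m}$ whiskered with $p_m$, for each $m\geq n$. This is a cofibration of exact functors. The $p_m$ with $m\geq n$ are exact and jointly detect cofibrations, so $\varepsilon_n$ is a cofibration of exact functors too.
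\end{proof}

\begin{proposition}[Reduction from Towers to Products]\label{prop:swindle}
The exact functor $\gr=(\gr_n)_n\colon\cE\to\prod_{n\geq0}\cB_n$ induces isomorphisms on all $K$-groups.
\end{proposition}

\begin{proof}
{\bf Locally Finite Wedges.} Let $(x_n)_{n\geq0}$ be a sequence with $x_n\in\ker p_n$. Then $p_mx_n$ is a zero object for $n\geq m$. So the coproduct of the $p_mx_n$ exists in $\cE_m$, and these coproducts are preserved by the transition functors. Hence $\bigvee_nx_n$ exists in $\cE$, and we obtain a functor
$$V\colon\prod_{n\geq0}\ker p_n\longrightarrow\cE,\qquad p_mV\big((x_n)_n\big)\simeq\bigvee_{n<m}p_mx_n.$$
Each $p_mV$ is a finite wedge of exact functors, so $V$ is exact.

{\bf A Right Inverse.} If $b_n\in\cB_n$, then $p_n\iota_{n+1}b_n\simeq j_nb_n\simeq\ast$. We may therefore define an exact functor
$$\sigma\colon\prod_{n\geq0}\cB_n\longrightarrow\cE,\qquad\sigma\big((b_n)_n\big):=V\big((\iota_{n+1}b_n)_n\big).$$
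We have
$$\gr_m\sigma\big((b_n)_n\big)\simeq\bigvee_{n\leq m}f_m\,p_{m+1}\iota_{n+1}b_n.$$
For $n<m$, the functor $p_{m+1}\iota_{n+1}$ factors through $i_m$. By \eqref{eq:f}, the summands with $n<m$ vanish and the last summand is naturally equivalent to $b_m$. Thus $\gr\circ\sigma\simeq\Id$.

{\bf The Cofiber Sequences.} Put $e_n:=\iota_np_n\colon\cE\to\cE$. Since $p_n\simeq j_np_{n+1}$ and $\iota_n\simeq\iota_{n+1}i_n$, the counit $\varepsilon_n$ factors as
$$e_n\xrightarrow{\ \iota_{n+1}c_np_{n+1}\ }e_{n+1}\xrightarrow{\ \varepsilon_{n+1}\ }\Id_\cE.$$
Both maps are cofibrations of exact functors, by Lemmas~\ref{lem:closure} and \ref{lem:limit}. As $\iota_{n+1}$ is exact, the quotient of the first is $\iota_{n+1}\gr_n$. Put $Q_n:=\Id_\cE/e_n$. Lemma~\ref{lem:closure}(3) gives cofiber sequences of exact functors
\begin{equation}\label{eq:stage}
\iota_{n+1}\gr_n\cof Q_n\twoheadrightarrow Q_{n+1}.
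\end{equation}
Because $p_n\varepsilon_n$ is an equivalence, $Q_n$ takes values in $\ker p_n$. Hence all three functors in \eqref{eq:stage} take values in $\ker p_n$.

{\bf The Swindle.} Taken together, the sequences \eqref{eq:stage} form one cofiber sequence of exact functors $\cE\to\prod_n\ker p_n$. Composing with $V$ gives a cofiber sequence of exact endofunctors of $\cE$,
$$\sigma\circ\gr\cof\bigvee_{n\geq0}Q_n\twoheadrightarrow W,\qquad\text{where }W:=\bigvee_{n\geq0}Q_{n+1}.$$
Since $\cE_0\simeq\ast$, we have $Q_0\simeq\Id_\cE$, so the middle term is $\Id_\cE\vee W$. Corollary~\ref{cor:additivity} now yields
$$\Id+K_k(W)=K_k(\sigma\circ\gr)+K_k(W).$$
Cancelling $K_k(W)$ shows that $K_k(\sigma)$ is also a left inverse of $K_k(\gr)$.
\end{proof}

\begin{theorem}[Countable Additivity]\label{thm:countable}
For every split tower of countable length $\lambda$, the functors $\gr_\alpha$ induce an equivalence of spectra
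$$\bK(\cE_\lambda)\longrightarrow\prod_{\alpha<\lambda}\bK(\cB_\alpha).$$
\end{theorem}

\begin{proof}
For $\lambda=\omega$, combine Proposition~\ref{prop:swindle} with Theorem~\ref{thm:products}. A finite tower can be extended by identity functors, so the theorem also holds for finite $\lambda$. We record two consequences. If $j\colon\cE\to\cA$ is a split retraction with kernel $\cB$, then the tower $\ast\leftarrow\cA\leftarrow\cE$ shows that $(j,f)$ induces
\begin{equation}\label{eq:successor}
K_k(\cE)\cong K_k(\cA)\times K_k(\cB).
\end{equation}
For a split tower of length $\omega$, comparison with its finite initial segments shows that the projections induce
\begin{equation}\label{eq:limit}
K_k(\cE_\omega)\cong\lim_nK_k(\cE_n).
\end{equation}

Now let $\lambda$ be any countable ordinal. We prove the following two statements by induction on $\mu\leq\lambda$.
\begin{enumerate}
\item[(a)] The functor $\cE_\mu\to\cE_\alpha$ is a split retraction for every $\alpha\leq\mu$.
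\item[(b)] The map $K_k(\cE_\mu)\to\prod_{\alpha<\mu}K_k(\cB_\alpha)$ is an isomorphism for every $k$.
\end{enumerate}
Both are trivial for $\mu=0$. At a successor, (a) holds because split retractions compose, and (b) follows from \eqref{eq:successor}.

If $\mu$ is a limit ordinal, choose a cofinal sequence $0=\alpha_0<\alpha_1<\cdots$ in $\mu$. This is where countability is used. By (a) for smaller ordinals, the $\cE_{\alpha_n}$ form a split tower of length $\omega$ with limit $\cE_\mu$. Lemma~\ref{lem:limit} and composition give (a) for $\mu$. By \eqref{eq:limit}, and (b) for smaller ordinals,
$$K_k(\cE_\mu)\cong\lim_nK_k(\cE_{\alpha_n})\cong\lim_n\prod_{\alpha<\alpha_n}K_k(\cB_\alpha)=\prod_{\alpha<\mu}K_k(\cB_\alpha).$$
This is (b) for $\mu$.
\end{proof}

For a Waldhausen quasicategory $\cC$, let $\cF_\omega\cC$ be the quasicategory of infinite sequences $\ast=x_0\cof x_1\cof\cdots$. A map $x\to y$ is a cofibration if every $x_{n+1}\cup_{x_n}y_n\to y_{n+1}$ is a cofibration. The sequences need not stabilize or have colimits.

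\begin{corollary}[Infinite Filtrations]
The functors $x\mapsto x_{n+1}/x_n$ induce an equivalence $\bK(\cF_\omega\cC)\simeq\prod_{n\geq0}\bK(\cC)$.
\end{corollary}

\begin{proof}
The Waldhausen quasicategory $\cF_\omega\cC$ is the limit of the analogous $\cF_n\cC\simeq S_n^\infty\cC$, along the functors that forget the last term. These have exact, fully faithful left adjoints, which repeat the last term. For a cofibration $u\colon x\cof y$ in $\cF_{n+1}\cC$, the map $c_n\square u$ is an equivalence in positions at most $n$, and is $x_{n+1}\cup_{x_n}y_n\cof y_{n+1}$ in position $n+1$. So it is a cofibration, and we have a split tower. Its kernels are copies of $\cC$, and its quotient functors are the stated ones.
\end{proof}

\begin{corollary}[Diagram Categories]\label{cor:diagrams}
Let $P$ be a well-founded poset, of any cardinality, whose height is a countable ordinal. Let $\cC$ be a Waldhausen quasicategory, and give $\Fun(P^\op,\cC)$ the objectwise cofibrations. Then evaluation induces an equivalence
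$$\bK\big(\Fun(P^\op,\cC)\big)\longrightarrow\prod_{p\in P}\bK(\cC).$$
\end{corollary}

\begin{proof}
Let $P_\alpha$ consist of the elements of rank less than $\alpha$, and put $\cE_\alpha:=\Fun(P_\alpha^\op,\cC)$. At a limit ordinal $\mu$ we have $P_\mu=\bigcup_{\alpha<\mu}P_\alpha$, so $\cE_\mu$ is the required limit.

The elements of rank $\alpha$ form an antichain $L_\alpha$, and $P^\op$ has no arrows from $P_\alpha$ to $L_\alpha$. So left Kan extension from $P_\alpha^\op$ to $P_{\alpha+1}^\op$ is extension by zero. It is an exact, fully faithful left adjoint to restriction. For a cofibration $u$, the map $c_\alpha\square u$ is an equivalence on $P_\alpha$ and agrees with $u$ on $L_\alpha$. Thus we have a split tower.

For the same reason, a diagram in $\cE_{\alpha+1}$ vanishes on $P_\alpha$ exactly when it is right Kan extended from $L_\alpha$. Hence $\cB_\alpha\simeq\prod_{L_\alpha}\cC$, and $f_\alpha$ is restriction to $L_\alpha$. Apply Theorem~\ref{thm:countable}, and then apply Theorem~\ref{thm:products} to each $\cB_\alpha$.
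\end{proof}

\section{Appendix 1: Sharpness of the Hypotheses}

\begin{proposition}[Failure for $\EE_1$-Monoids]
Let $F$ be the free discrete monoid on two letters $a$ and $b$. Then $(F^\NN)^\gp\to(F^\gp)^\NN$ is not surjective on $\pi_0$.
\end{proposition}

\begin{proof}
The group $\pi_0F^\gp$ is free on $a$ and $b$, and the image in question is the subgroup generated by $F^\NN$. Consider a product of $r$ factors, each an element of $F^\NN$ or the inverse of one. In every coordinate it is a reduced word with at most $r$ maximal blocks of constant sign. So $((ab^{-1})^n)_{n\in\NN}$ is not in the image.
\end{proof}

\begin{proposition}[Failure for Uncountable Towers]
For every uncountable ordinal $\lambda$ there is a split tower of stable quasicategories of length $\lambda$ for which $K_0(\cE_\lambda)\to\prod_{\alpha<\lambda}K_0(\cB_\alpha)$ is not injective.
\end{proposition}

\begin{proof}
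We may extend a tower by identity functors, so it suffices to treat $\lambda=\omega_1$. Let $\cC$ be the stable quasicategory of perfect complexes over a field $k$, and put $\cE_\alpha:=\Fun(\alpha^\op,\cC)$. The proof of Corollary~\ref{cor:diagrams} shows that this is a split tower with $\cB_\alpha\simeq\cC$ and $\gr_\alpha X\simeq X(\alpha)$.

For $X\in\cE_{\omega_1}$, form the colimit of the duals
$$T(X):=\colim_{\alpha<\omega_1}X(\alpha)^\vee$$
in the derived $\infty$-category of $k$. The total dimension of $H_*X(\alpha)$ is a natural number. As $\omega_1$ has uncountable cofinality, some value $d$ is attained on a cofinal set of $\alpha$. So $H_*T(X)$ has total dimension at most $d$. Since $T$ carries cofiber sequences to cofiber sequences, the Euler characteristic of $T(X)$ defines a homomorphism $K_0(\cE_{\omega_1})\to\ZZ$.

This homomorphism takes the value $1$ on the constant diagram $k$. It takes the value $0$ on the diagram with all entries $k$ and all transition maps between distinct indices zero. The two diagrams have the same image in $\prod_\alpha K_0(\cC)$.
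\end{proof}

\section{Appendix 2: Stable Groups and a Universal Manifold}

We give two consequences of Theorem~\ref{thm:gp} that do not involve Waldhausen structures. Both use the McDuff--Segal theorem \cite{MS}, which gives an isomorphism
\begin{equation}\label{eq:MS}
H_*(M;\ZZ)[(\pi_0M)^{-1}]\cong H_*(M^\gp;\ZZ)
\end{equation}
for every $\EE_2$-monoid $M$.

\begin{corollary}[Homology of Powers of Stable Groups]
Let $\coprod_{n\geq0}G_n$ be a braided monoidal groupoid with monoid of objects $(\NN,+)$. Put $G_\infty:=\colim_nG_n$, and let $Z$ be the identity component of $(\coprod_nBG_n)^\gp$. Then for every set $I$,
$$H_*(G_\infty^I;\ZZ)\cong H_*(Z^I;\ZZ),$$
where $G_\infty^I$ is regarded as a discrete group.
\end{corollary}

\begin{proof}
Let $M=\coprod_nBG_n$. By Theorem~\ref{thm:gp}, the identity component of $(M^I)^\gp$ is $Z^I$. By \eqref{eq:MS}, its homology is the colimit of the groups $H_*(\prod_iG_{n_i};\ZZ)$ over the directed set of all $(n_i)\in\NN^I$. The colimit of the groups $\prod_iG_{n_i}$ is $G_\infty^I$, and group homology commutes with directed colimits.
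\end{proof}

For the symmetric groups we have $Z=\Omega_0^\infty\mathbb S$, and for the braid groups we have $Z=\Omega^2_0S^2$, see \cite{Se2,Se1}. In particular every power $\Sigma_\infty^I$ is rationally acyclic, because each homotopy group of $(\Omega_0^\infty\mathbb S)^I$ has finite exponent.

For an $\EE_\infty$-monoid $M$, let $\bK(M)$ be the connective spectrum with underlying space $M^\gp$. A closed stably framed smooth $n$-manifold $N$ has a fundamental class in $\pi_n\Sigma^\infty_+N$. A map $g\colon N\to M^\gp$ is adjoint to a map $\Sigma_+^\infty N\to\bK(M)$, which sends the fundamental class to an element $\langle N,g\rangle\in\pi_n\bK(M)$. This element is additive in $g$, invariant under framed bordism, and natural in $M$. We use the same notation for maps $N\to M$.

\begin{corollary}[A Universal Manifold]
For each $n\geq1$ there is a closed stably framed $n$-manifold $N$ with the following property. For every $\EE_\infty$-monoid $M$, every element of $\pi_n\bK(M)$ equals $\langle N,g\rangle$ for some map $g\colon N\to M$.
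\end{corollary}

\begin{proof}
We first allow $N$ to depend on $M$ and on the element $x$. By \eqref{eq:MS}, the map $(\Sigma_+^\infty M)[(\pi_0M)^{-1}]\to\Sigma^\infty_+M^\gp$ is a homology isomorphism of connective spectra, hence an equivalence. Represent $x$ by a based map $a\colon S^n\to M^\gp$, and give $S^n$ the framing that extends over the disc. By the Pontryagin--Thom theorem, there is an $m\in\pi_0M$ such that the translate $m+a$ is framed bordant to a map that factors through $M$. Constant maps on $S^n$ are null-bordant, so $\langle S^n,m+a\rangle=x$, as required.

Up to isomorphism there are only countably many closed stably framed $n$-manifolds $N_1,N_2,\dots$. Suppose that none has the stated property. For each $r$, choose $M_r$ and $x_r\in\pi_n\bK(M_r)$ such that $x_r$ is not represented by a map $N_r\to M_r$. By Theorem~\ref{thm:gp}, the sequence $(x_r)_r$ is the image of some $x\in\pi_n\bK(\prod_rM_r)$. By the first paragraph, $x$ is represented by a map $N_s\to\prod_rM_r$ for some $s$. Its projection to $M_s$ represents $x_s$, a contradiction.
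\end{proof}

\end{document}
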